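\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\Dt}{\partial_t+u\cdot\nabla}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Global regularity of the two-dimensional fractional}
\smallskip
\centerline{\Large\bf Boussinesq equations on and above the critical line}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}~~We study the two-dimensional Boussinesq equations with velocity dissipation $\Lambda^\alpha u$ and thermal diffusion $\Lambda^\beta\theta$, where $0<\alpha,\beta<1$. We prove global regularity for large data in the whole subcritical range $\alpha+\beta>1$, and on the critical line $\alpha+\beta=1$ for $\alpha>\sqrt{13}-3\approx0.606$. The previous threshold on this line was $\frac{\sqrt{57}-5}{4}\approx0.637$. The rest of the critical line is reached up to a squared logarithm: solutions are global if the dissipation is strengthened by a factor $\log^{2+\varepsilon}$, or if the amplitude of the initial temperature is small compared with the inverse squared logarithm of the size of the data. The proofs test the vorticity against a probability density solving the adjoint equation. The entropy of this density controls its fractional Fisher information, which we pair with the dissipation of the temperature.

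\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76D03.

\section{Introduction}

This paper concerns the initial value problem for the two-dimensional (2D) Boussinesq system with fractional dissipation,
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\Lambda^\alpha u+\nabla p=\theta e_2,\\
\partial_t\theta+(u\cdot\nabla)\theta+\Lambda^\beta\theta=0,\\
\nabla\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0),
\end{cases}
\qquad x\in\RR^2,\quad t>0.
\end{equation}
Here $u$ is the velocity, $p$ the pressure, $\theta$ the temperature, $e_2=(0,1)$, $\Lambda=(-\Delta)^{1/2}$ and $0<\alpha,\beta<1$. The system models flows driven by buoyancy, and its inviscid version is closely related to the axisymmetric Euler equations with swirl \cite{MB}.

The vorticity $\omega=\partial_1u_2-\partial_2u_1$ obeys
\begin{equation}\label{eq:vorticity}
\partial_t\omega+u\cdot\nabla\omega+\Lambda^\alpha\omega=\partial_1\theta.
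\end{equation}
The maximum principle bounds $\theta$ but not $\partial_1\theta$, and the question is how much dissipation makes up for the missing derivative. Following \cite{JMWZ}, the pair $(\alpha,\beta)$ is called \emph{subcritical} if $\alpha+\beta>1$ and \emph{critical} if $\alpha+\beta=1$. Global regularity is expected in both cases.

\subsection{Historical context}
Chae \cite{Chae} and Hou and Li \cite{HL} treated systems with a full Laplacian in one equation only. Hmidi, Keraani and Rousset \cite{HKRNS,HKREuler} settled the two endpoints of the critical line, by subtracting from $\omega$ a singular integral of $\theta$. Much of the later work refines this change of unknown.

In the subcritical range, results of Miao and Xue \cite{MX}, Constantin and Vicol \cite{CV}, and Ye and Xu \cite{YX}, among others, were followed by two papers of Stefanov, Wu, Xu and Ye. The first \cite{SWXY} covers all subcritical pairs with $\alpha>\frac23$. The second \cite{SWXY2026} covers
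\[
\begin{cases}
\beta\geq\frac{4-2\alpha}{4+\alpha},&0<\alpha\leq\sqrt{13}-3,\\[1ex]
\beta>\max\big\{\frac{4-6\alpha}{\alpha},\frac{2-\alpha-2\alpha^2}{2\alpha}\big\},&\sqrt{13}-3<\alpha\leq\frac23 .
\end{cases}
\]
On the diagonal this requires $\alpha=\beta\geq\sqrt{13}-3$. Subcritical pairs near $(\frac12,\frac12)$ are singled out there as an open problem.

Inside the critical line, global regularity was proved for $\alpha>0.9132\ldots$ by Jiu, Miao, Wu and Zhang \cite{JMWZ}, for $\alpha>0.7981\ldots$ by Stefanov and Wu \cite{SW}, and for $\alpha>\frac{10}{13}$ by Wu, Xu, Xue and Ye \cite{WXXY}. The range $\alpha>\frac23$ is treated by Hadadifard and Stefanov \cite{HS}, and for small $\|\theta_0\|_{L^\infty}$ in \cite{SWXY}. The best result known to us is due to Li, Wu, Xu and Ye \cite{LWXY}, who use a quadratic normal form to reach $\alpha>\frac{\sqrt{57}-5}{4}$ for large data.

\subsection{Main contributions and method}
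Our first theorem lowers the threshold of \cite{LWXY} and settles the subcritical problem.

\begin{theorem}\label{thm:main}
Let $(u_0,\theta_0)\in H^s(\RR^2)\times H^s(\RR^2)$ with $s>2$ and $\nabla\cdot u_0=0$. Let $0<\alpha,\beta<1$ and assume that either
\begin{enumerate}
\item[(i)] $\alpha+\beta=1$ and $\alpha>\sqrt{13}-3$, or
\item[(ii)] $\alpha+\beta>1$.
\end{enumerate}
Then \eqref{eq:system} has a unique global solution such that, for every $T>0$,
\begin{equation}\label{eq:class}
\begin{aligned}
u&\in C([0,T];H^s)\cap L^2([0,T];H^{s+\frac\alpha2}),\\
\theta&\in C([0,T];H^s)\cap L^2([0,T];H^{s+\frac\beta2}).
\end{aligned}
\end{equation}
\end{theorem}

The second theorem concerns the entire critical line. For $a,b\geq0$ put
\[
m_1(r)=r^\alpha\log^a(e+r),\qquad m_2(r)=r^\beta\log^b(e+r),
\]
and define, for $i=1,2$,
\[
\LL_if(x)=\int_{\RR^2}\big(f(x)-f(y)\big)\nu_i(x-y)\,dy,\qquad
\nu_i(h)=c_i\frac{m_i(1/|h|)}{|h|^2}.
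\]
The constants $c_i>0$ are those for which $\LL_1=\Lambda^\alpha$ and $\LL_2=\Lambda^\beta$ when $a=b=0$. The symbol of $\LL_i$ is comparable to $m_i(|\xi|)$. Consider
\begin{equation}\label{eq:general}
\partial_tu+(u\cdot\nabla)u+\LL_1u+\nabla p=\theta e_2,\quad
\partial_t\theta+u\cdot\nabla\theta+\LL_2\theta=0,\quad\nabla\cdot u=0.
\end{equation}

\begin{theorem}\label{thm:log}
Let $0<\alpha<1$ and $\beta=1-\alpha$, and let $(u_0,\theta_0)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $a+b>2$, then \eqref{eq:general} has a unique global solution in the class \eqref{eq:class}. The same holds for $a+b=2$ if $\|\theta_0\|_{L^\infty}\leq c(\alpha,a,s)$.
\item[(ii)] The unmodified system \eqref{eq:system} has a unique global solution in the class \eqref{eq:class} if
\[
\|\theta_0\|_{L^\infty}\log^2\big(e+\|u_0\|_{H^s}+\|\theta_0\|_{H^s}\big)\leq c(\alpha,s).
\]
\end{enumerate}
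Here $c(\alpha,a,s)$ and $c(\alpha,s)$ are positive constants.
\end{theorem}

The proofs use no normal form. They proceed as follows.

\textbf{1. Entropy of the adjoint density.} The value of $\omega$ at a point is represented through $\int\langle\partial_1\theta,\rho\rangle\,dt$, where $\rho$ is a probability density solving the adjoint equation. Since $\nabla\cdot u=0$, the drift does not affect the entropy of $\rho$. This bounds $\sqrt\rho$ in $L^2_t\dot H^{\alpha/2}$, with only a logarithmic dependence on $u$.

\textbf{2. Weighted temperature dissipation.} Suppose $|\nabla u|\leq\Omega$, and let $N=\Omega^{1/\max\{\alpha,\beta\}}$. Above the frequency $N$, the stronger of the two diffusions dominates the stretching. Testing the equation for $\theta^2$ against $\rho$ then bounds the $\rho$-weighted dissipation of $\theta$ by $N^{|\alpha-\beta|}\log\Omega$. Pairing this with Step 1 bounds $\int\langle\partial_1\theta,\rho\rangle\,dt$ by $N^{1-\min\{\alpha,\beta\}}\log\Omega$. This is sublinear in $\Omega$ exactly when $\alpha+\beta>1$.

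\textbf{3. Kinetic energy on the critical line.} The entropy bound also shows that $\rho$ spreads out quickly, so that the vorticity soon loses memory of everything except its low frequencies. These are bounded by the kinetic energy. For $\alpha>\sqrt{13}-3$ this gives $u\in C^\alpha$, and Silvestre's theorem \cite{Silvestre} applies as in \cite{LWXY}.

Several ingredients are borrowed. The entropy of a fundamental solution goes back to Nash \cite{Nash}, and adjoint densities were used for regularity by Kiselev and Nazarov \cite{KN} and Evans \cite{Evans}. The pairing of two dissipations is in the spirit of the bilinear estimate of Petermichl and Volberg \cite{PV}. The dissipation identities for entropy and Fisher information under jump operators are standard; see \cite{GI,ISV}. Lemma~\ref{lem:theta} is a variant of the nonlinear lower bound of \cite{CV}, and Lemma~\ref{lem:block} uses a device of D.~Li \cite{Li}. The splitting at a large frequency in Proposition~\ref{prop:holder} is related to that of Hairer and Rosati \cite{HR}.

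\begin{remark}
We do not settle the large-data problem for \eqref{eq:system} when $\alpha+\beta=1$ and $\alpha\leq\sqrt{13}-3$. There the main term in our bound for $\|\nabla u\|_{L^\infty}$ is $\|\theta_0\|_{L^\infty}\Omega\log^2\Omega$, which cannot be absorbed. One logarithm comes from the entropy and the other from the Biot--Savart law.
\end{remark}

\begin{remark}
The number $\sqrt{13}-3$ is the positive root of $\alpha^2+6\alpha-4$. It also occurs in \cite{SWXY2026}, where the kinetic energy is likewise used, as the threshold on the diagonal $\alpha=\beta$. Theorem~\ref{thm:main}(ii) lowers that threshold to $\frac12$.
\end{remark}

Section~\ref{sec:prelim} collects notation and basic bounds. Section~\ref{sec:adjoint} studies the adjoint density, and Section~\ref{sec:weighted} contains the weighted estimates for the buoyancy. Section~\ref{sec:vorticity} derives the a priori bounds for the vorticity and the velocity. The theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} proves Lemma~\ref{lem:block}.

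\section{Preliminaries}\label{sec:prelim}

We work with \eqref{eq:general}, which is \eqref{eq:system} when $a=b=0$. We write $\|\cdot\|_q$ for the $L^q(\RR^2)$ norm, $\langle f,g\rangle=\int fg\,dx$, and $\iint$ for integration in $dx\,dy$. Unless stated otherwise, the constants in $C$, $\lesssim$ and $\simeq$ depend only on $\alpha,\beta,a,b,s$. The operators $\Delta_j$, $j\geq-1$, are the Littlewood--Paley blocks of \cite{BCD}. For $j\geq0$ they localize to $\frac34 2^j\leq|\xi|\leq\frac83 2^j$.

\subsection{The dissipative operators}
With $\gamma_0=\min\{\alpha,\beta\}$ and some $\gamma_1<1$,
\begin{equation}\label{eq:scaling}
(r'/r)^{\gamma_0}\leq\frac{m_i(r')}{m_i(r)}\lesssim(r'/r)^{\gamma_1},\qquad0<r\leq r'.
\end{equation}
We distinguish two cases:
\[
\text{Case I: }\ \alpha>\beta,\ \text{ or }\ \alpha=\beta\text{ and }a\geq b;\qquad\text{Case II: otherwise}.
\]
On $[1,\infty)$ we have $m_2\lesssim m_1$ in Case I and $m_1\lesssim m_2$ in Case II. In both cases
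\begin{equation}\label{eq:mu}
\mu=\max\Big\{\frac{m_1}{m_2},\frac{m_2}{m_1}\Big\}\quad\text{satisfies}\quad\mu(r)\lesssim\mu(r')\quad\text{for }1\leq r\leq r'.
\end{equation}
We use the identities
\begin{gather*}
2\langle\LL_if,g\rangle=\iint(f(x)-f(y))(g(x)-g(y))\nu_i(x-y),\\
2f\cdot\LL_2f=\LL_2|f|^2+D(f),\qquad D(f)(x)=\int|f(x)-f(y)|^2\nu_2(x-y)\,dy.
\end{gather*}

Fix an even Schwartz function $\psi\geq0$ with $\int\psi=1$ and $\widehat\psi$ supported in $|\xi|\leq\frac12$. Put $\varphi=\pi^{-1}\psi*(1+|x|^2)^{-2}$ and $\varphi_N=N^2\varphi(N\cdot)$. Then $\int\varphi=1$, $\varphi\simeq(1+|x|)^{-4}$ and $|\nabla\varphi|\lesssim(1+|x|)^{-5}$. Together with \eqref{eq:scaling} this gives, for some $\kappa>0$ and all $N>0$,
\begin{equation}\label{eq:phi}
(N^{-1}+|h|)|\nabla\varphi_N(h)|\lesssim\varphi_N(h),\qquad\kappa\,m_i(N)\varphi_N\leq\nu_i.
\end{equation}
Note also that $\varphi_N*\Delta_jf=0$ if $j\geq0$ and $2^j\geq N$.

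\subsection{Basic energy and maximum-principle bounds}
Since the $\LL_i$ are nonnegative Fourier multipliers, the usual energy method \cite{ChaeNam,MB} gives a unique solution in the class \eqref{eq:class} on a maximal interval $[0,T^*)$. If $T^*<\infty$, its $H^s$ norm is unbounded. It satisfies
\begin{multline}\label{eq:Hs}
\frac d{dt}\|(u,\theta)\|_{H^s}^2+c\|\Lambda^{\frac{\gamma_0}2}(u,\theta)\|_{H^s}^2\\
\lesssim(1+\|\nabla u\|_\infty+\|\nabla\theta\|_\infty)\|(u,\theta)\|_{H^s}^2 .
\end{multline}
The same inequality holds for every larger $s$. Iterating the gain of regularity in \eqref{eq:class}, we see that the solution belongs to every $H^k$ for $t>0$. After restarting at a small positive time, we may and do assume that the data belong to every $H^k$.

For $T<T^*$ set
\[
\Gamma=(1+T)\big(e+\|u_0\|_{H^s}+\|\theta_0\|_{H^s}\big).
\]
The maximum principle \cite{CC} and the energy inequality give, on $[0,T]$,
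\begin{equation}\label{eq:basic}
\|\theta(t)\|_q\leq\|\theta_0\|_q\quad(2\leq q\leq\infty),\qquad\|u(t)\|_2\leq\Gamma.
\end{equation}
We shall often assume that a number $\Omega$ satisfies
\begin{equation}\label{eq:H}
\Omega\geq\Gamma,\qquad\sup_{0\leq t\leq T}\|\nabla u(t)\|_\infty\leq\Omega.\tag{H}
\end{equation}
In that case we define $A$, $N_1$ and $N_2$ by
\[
A=\|\theta_0\|_\infty+\Gamma/\Omega,\qquad m_1(N_1)=m_2(N_2)=C_0\Omega.
\]
Here $C_0$ is a large constant depending only on $\alpha,\beta,a,b$. It is chosen so that $N_i\geq2$ and so that three absorptions are possible, in Lemma~\ref{lem:theta}, Lemma~\ref{lem:fisher} and Proposition~\ref{prop:vorticity}. The constants involved in these absorptions do not depend on $C_0$. By \eqref{eq:scaling}, $\Omega\lesssim N_i\lesssim\Omega^{1/\gamma_0}$.

\begin{lemma}[Temperature gradient]\label{lem:theta}
Assume \eqref{eq:H} and let $\Theta=(\theta,N_2^{-1}\nabla\theta)$. Then on $[0,T]$
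\begin{gather}
|\nabla\theta|^2\lesssim\frac{N_2^2}{m_2(N_2)}D(\Theta),\label{eq:lower}\\
(\Dt+\LL_2)|\Theta|^2\leq-\tfrac12D(\Theta).\label{eq:Theta}
\end{gather}
In particular $\|\Theta\|_\infty\lesssim A$ and $\|\nabla\theta\|_\infty\lesssim AN_2$.
\end{lemma}

\begin{proof}
With $N=N_2$, we have
\[
\nabla\theta(x)=\int\varphi_N(x-y)(\nabla\theta(x)-\nabla\theta(y))\,dy+\int\nabla\varphi_N(x-y)(\theta(y)-\theta(x))\,dy.
\]
By \eqref{eq:phi}, $|\nabla\theta(x)|\lesssim N\int\varphi_N(x-y)|\Theta(x)-\Theta(y)|\,dy$. The Cauchy--Schwarz inequality and \eqref{eq:phi} give \eqref{eq:lower}. Differentiating the temperature equation yields
\[
(\Dt+\LL_2)|\Theta|^2\leq-D(\Theta)+2\Omega N^{-2}|\nabla\theta|^2\leq-(1-C/C_0)D(\Theta),
\]
which proves \eqref{eq:Theta}. The last assertion follows from the maximum principle, since $\|\nabla\theta_0\|_\infty/N\lesssim\Gamma/\Omega$.
\end{proof}

\begin{lemma}[Polynomial Sobolev bound]\label{lem:poly}
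Assume \eqref{eq:H}. Then on $[0,T]$
\[
\|(u,\theta)\|_{H^s}\leq\Omega^C,\qquad\|\nabla u\|_\infty\lesssim\Gamma+\|\omega\|_\infty\log\Omega.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}, the coefficient on the right of \eqref{eq:Hs} is at most $\Omega^C$. For every $K\geq1$,
\[
\|(u,\theta)\|_{H^s}^2\lesssim K^{2s}\Gamma^2+K^{-\gamma_0}\|\Lambda^{\frac{\gamma_0}2}(u,\theta)\|_{H^s}^2.
\]
Taking $K$ to be a large power of $\Omega$, we absorb the last term and find $\frac d{dt}\|(u,\theta)\|_{H^s}^2\leq\Omega^C$. This gives the first bound, as $T\leq\Omega$. The second follows from the logarithmic Sobolev inequality $\|\nabla u\|_\infty\lesssim1+\|u\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^s})$.
\end{proof}

\subsection{A frequency-localized maximum principle}
For $j\geq-1$ put
\[
[f]_j=\sup_{t\leq T}\|\Delta_jf(t)\|_\infty,\qquad
V_j=2^j\sup_{t\leq T}\ \sup_{|x-y|\leq2^{-j}}|u(x,t)-u(y,t)|.
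\]
The sequence $V_j$ is nondecreasing and bounded by $\sup_t\|\nabla u\|_\infty$. Bernstein's inequality and \eqref{eq:basic} give
\begin{equation}\label{eq:V}
V_j\lesssim\Gamma+\sum_{k\geq0}\min\{1,2^{j-k}\}[\omega]_k,\qquad\|u\|_\infty\lesssim\Gamma+V_0.
\end{equation}

\begin{lemma}\label{lem:block}
Let $f$ be a smooth solution of $(\Dt+\LL_i)f=g$, decaying at infinity. For $j\geq0$ and $d_j=m_i(2^j)$,
\begin{equation}\label{eq:block}
[f]_j\leq\|\Delta_jf(0)\|_\infty+\frac C{d_j}\Big([g]_j+\sum_{k\geq-1}2^{-|j-k|}V_{\max\{j,k\}}[f]_k\Big).
\end{equation}
If instead $(\Dt+\LL_i)f+\kappa m_i(N)\varphi_N*f=g$ with $N\geq1$, then \eqref{eq:block} holds for all $j\geq-1$ with $d_j=m_i(\max\{2^j,N\})$. The constant $C$ does not depend on $N$.
\end{lemma}

The proof is given in Appendix~\ref{app}.

\section{The adjoint density}\label{sec:adjoint}

For a function $\rho\geq0$ we write $w=\sqrt\rho$ and define the fractional Fisher information
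\[
F(\rho)=\iint|w(x)-w(y)|^2\nu_1(x-y).
\]

\begin{lemma}[Mollification]\label{lem:moll}
Let $N\geq1$, $\bar\rho=\varphi_N*\rho$ and $\bar w=\sqrt{\bar\rho}$. Then $F(\bar\rho)\leq F(\rho)$ and
\begin{equation}\label{eq:moll}
\iint\varphi_N(x-y)|w(x)-w(y)|^2+\|w-\bar w\|_2^2+N^{-2}\|\nabla\bar w\|_2^2\lesssim\frac{F(\rho)}{m_1(N)}.
\end{equation}
If $\int\rho=1$, then also
\begin{equation}\label{eq:L1}
\|\rho-\bar\rho\|_1\lesssim N^{-\frac\alpha2}F(\rho)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e(x)^2=\int\varphi_N(x-y)|w(x)-w(y)|^2\,dy$. By \eqref{eq:phi}, $\|e\|_2^2\lesssim F(\rho)/m_1(N)$. The number $\bar w(x)$ is the norm of $w(x-\cdot)$ in $L^2(\varphi_N\,dy)$. The triangle inequality in this space gives
\[
|\bar w-w|\leq e,\qquad|\bar w(\cdot+h)-\bar w|^2\leq\varphi_N*|w(\cdot+h)-w|^2.
\]
The second inequality implies $F(\bar\rho)\leq F(\rho)$. Next,
\[
|\nabla\bar\rho(x)|=\Big|\int\nabla\varphi_N(x-y)\big(w(y)^2-\bar w(x)^2\big)dy\Big|\lesssim N\,e(x)\,\bar w(x),
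\]
so $|\nabla\bar w|\lesssim Ne$. This proves \eqref{eq:moll}. Finally $\|\rho-\bar\rho\|_1\leq\|w-\bar w\|_2\|w+\bar w\|_2$ and $m_1(N)\geq N^\alpha$, which gives \eqref{eq:L1}.
\end{proof}

Fix $t_1\in(0,T]$, $x_0\in\RR^2$ and $K\geq1$. The \emph{adjoint density} is the solution of
\begin{equation}\label{eq:adjoint}
\partial_\tau\rho-u(t_1-\tau)\cdot\nabla\rho+\LL_1\rho=0,\qquad\rho(0)=\varphi_K(\cdot-x_0),
\end{equation}
for $0\leq\tau\leq t_1$. It is smooth and nonnegative, and $\int\rho=1$. Whenever a function of $t$ is paired with $\rho(\tau)$, it is evaluated at $t=t_1-\tau$. The computations below that involve $\log\rho$ or $1/\rho$ are justified by applying them to the solution $\rho+\delta$ and letting $\delta\downarrow0$. Note that $F(\rho+\delta)\leq F(\rho)$.

\begin{lemma}[Entropy]\label{lem:entropy}
Let $U\geq2$ and $\|u\|_\infty\leq U$ on $[0,T]$. For $0\leq\sigma\leq\tau\leq\min\{1,t_1\}$,
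\[
\int_\sigma^\tau F(\rho)\,d\tau'\lesssim\log U+\log\min\{K,1/\sigma\}.
\]
\end{lemma}

\begin{proof}
Let $H=\int\rho\log\rho$. Since $\nabla\cdot u=0$ and $(A'-B')\log\frac{A'}{B'}\geq4(\sqrt{A'}-\sqrt{B'})^2$ for $A',B'>0$,
\[
\frac{dH}{d\tau}=-\langle\LL_1\rho,\log\rho\rangle\leq-2F(\rho).
\]
It remains to bound $H(\sigma)$ from above and $H(\tau)$ from below.

The $L^2$ energy identity and the Nash inequality $\|\rho\|_2^{2+\alpha}\lesssim\|\Lambda^{\frac\alpha2}\rho\|_2^2\|\rho\|_1^\alpha$ give
\begin{equation}\label{eq:nash}
\|\rho(\sigma)\|_2\lesssim\min\{K,\sigma^{-1/\alpha}\}.
\end{equation}
By Jensen's inequality, $H(\sigma)\leq\log\|\rho(\sigma)\|_2^2$.

For the lower bound let $\zeta=\log(1+U^{-2}|x-x_0|^2)$. Then $|u\cdot\nabla\zeta|\leq1$ and $|\zeta(x)-\zeta(y)|\leq2\log(1+|x-y|)$, so $|\LL_1\zeta|\lesssim1$. Hence $\langle\rho(\tau),\zeta\rangle\lesssim1$ for $\tau\leq1$. The function $q=(\pi U^2)^{-1}e^{-2\zeta}$ is a probability density. Therefore $H(\tau)\geq\int\rho\log q\geq-2\log U-C$.
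\end{proof}

\begin{lemma}[Duality]\label{lem:duality}
Let $(\Dt+\LL_1)f=g$ on $[0,T]$ and $M=\sup_{t\leq T}\|f\|_\infty$. Let $U$ be as above, $0<\tau_0\leq\frac12$ and $L\geq1$. There is $\tau\leq\min\{t_1,2\tau_0\}$ such that
\begin{align*}
|\varphi_K*f(x_0,t_1)|\leq{}&\|f(0)\|_\infty+\sup_{t\leq T}\|\varphi_L*f\|_\infty\\
&+CM\Big(\frac{\log(U/\tau_0)}{\tau_0L^\alpha}\Big)^{\frac12}+\int_0^\tau|\langle g,\rho\rangle|\,d\tau'.
\end{align*}
\end{lemma}

\begin{proof}
For every $\tau\leq t_1$,
\[
\varphi_K*f(x_0,t_1)=\langle f(t_1-\tau),\rho(\tau)\rangle+\int_0^\tau\langle g,\rho\rangle\,d\tau'.
\]
If $t_1\leq2\tau_0$, take $\tau=t_1$. Otherwise Lemma~\ref{lem:entropy} provides $\tau\in[\tau_0,2\tau_0]$ with $F(\rho(\tau))\lesssim\tau_0^{-1}\log(U/\tau_0)$. Write $\langle f,\rho\rangle=\langle\varphi_L*f,\rho\rangle+\langle f,\rho-\varphi_L*\rho\rangle$ and use \eqref{eq:L1}.
\end{proof}

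When the drift is Lipschitz, the entropy also controls the classical Fisher information.

\begin{lemma}[Fisher information]\label{lem:fisher}
Assume \eqref{eq:H} and take $K=N_1$. Then for $\tau\leq t_1$
\[
\frac{m_1(N_1)}{N_1^2}\int_0^\tau\|\nabla w\|_2^2\,d\tau'\lesssim1+\int_0^\tau F(\rho)\,d\tau'.
\]
\end{lemma}

\begin{proof}
Put $N=N_1$, $v=\nabla\log\rho$ and
\[
I=\int\rho|v|^2=4\|\nabla w\|_2^2,\qquad J=\iint\rho(y)|v(x)-v(y)|^2\nu_1(x-y).
\]
We have $\frac{dI}{d\tau}=\int(2v\cdot\nabla\partial_\tau\rho-|v|^2\partial_\tau\rho)$. The transport term contributes $2\sum_{i,j}\int\rho\,v_iv_j\partial_iu_j$. For the diffusion term we use the pointwise identity
\[
2v\cdot\LL_1(\rho v)-|v|^2\LL_1\rho=\LL_1(\rho|v|^2)+\int\rho(y)|v(x)-v(y)|^2\nu_1(x-y)\,dy.
\]
Thus
\begin{equation}\label{eq:dI}
\frac{dI}{d\tau}\leq2\Omega I-J.
\end{equation}
For fixed $x$, the measure $\varphi_N(x-y)\rho(y)\,dy$ has mass $\bar\rho(x)$, and the mean of $v$ with respect to it is $\nabla\bar\rho(x)/\bar\rho(x)$. The mean minimizes the quadratic deviation, so
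\[
\int\varphi_N(x-y)\rho(y)|v(y)|^2dy\leq4|\nabla\bar w(x)|^2+\int\varphi_N(x-y)\rho(y)|v(y)-v(x)|^2dy.
\]
Integrating in $x$ and using \eqref{eq:phi} and \eqref{eq:moll}, we get $c\,m_1(N)I\leq N^2F(\rho)+J$ for some $c>0$. If $C_0\geq4/c$, then \eqref{eq:dI} becomes
\[
\frac{dI}{d\tau}+\frac c2m_1(N)I\leq N^2F(\rho).
\]
Since $I(0)\lesssim N^2$, the lemma follows.
\end{proof}

\section{Weighted estimates for the buoyancy}\label{sec:weighted}

\subsection{Estimates at a fixed time}
Let $N\geq1$, let $\rho$ be a probability density with $w=\sqrt\rho\in H^1$, and let $\Theta$ be a smooth vector-valued function. Define
\[
\FF(\rho)=1+F(\rho)+\frac{m_1(N)}{N^2}\|\nabla w\|_2^2,\qquad\BB(\rho,\Theta)=\int\rho\,D(\Theta)\,dx.
\]
In this section $m_1$, $m_2$ and $\mu$ without an argument are evaluated at $N$.

\begin{lemma}\label{lem:static}
Suppose $\|\Theta\|_\infty\lesssim A$, and let $\theta$ be a component of $\Theta$. With $\FF=\FF(\rho)$ and $\BB=\BB(\rho,\Theta)$,
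\begin{align}
|\langle\rho,\LL_i|\Theta|^2\rangle|&\lesssim A(\mu\FF\BB)^{\frac12}+A^2,\qquad i=1,2,\label{eq:mismatch}\\
|\langle\rho,\partial_1\theta\rangle|&\lesssim\frac N{\sqrt{m_1m_2}}\,\FF^{\frac12}\big(\BB+A^2\mu\FF\big)^{\frac12}.\label{eq:pairing}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta(h)=\|w(\cdot+h)-w\|_2^2$. We claim that
\begin{equation}\label{eq:claim}
\int_{|h|\leq1}\eta(h)\frac{\nu_i(h)^2}{\nu_2(h)}\,dh\lesssim\mu\FF,\qquad i=1,2.
\end{equation}
For $N^{-1}\leq|h|\leq1$, \eqref{eq:mu} gives $\nu_i^2/\nu_2\lesssim\mu\nu_1$, so this region contributes at most $C\mu F(\rho)$. For $|h|\leq N^{-1}$ we use $\eta(h)\leq|h|^2\|\nabla w\|_2^2$ and, by \eqref{eq:scaling},
\[
\frac{\nu_i(h)^2}{\nu_2(h)}\lesssim\frac{m_i^2}{m_2}|h|^{-2}(N|h|)^{-2\gamma_1}\leq\mu m_1|h|^{-2}(N|h|)^{-2\gamma_1}.
\]
Since $\gamma_1<1$, this region contributes at most $C\mu m_1N^{-2}\|\nabla w\|_2^2$. This proves \eqref{eq:claim}.

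In the symmetric double integral for $\langle\rho,\LL_i|\Theta|^2\rangle$, the region $|x-y|>1$ contributes $O(A^2)$. On the remaining region we use
\[
|\rho(x)-\rho(y)|\,\big||\Theta(x)|^2-|\Theta(y)|^2\big|\lesssim A|w(x)-w(y)|\,(w(x)+w(y))|\Theta(x)-\Theta(y)|.
\]
The Cauchy--Schwarz inequality and \eqref{eq:claim} give \eqref{eq:mismatch}.

For \eqref{eq:pairing} write $\langle\rho,\partial_1\theta\rangle=-2\langle\partial_1w,w\theta\rangle$. By Plancherel's theorem,
\[
|\langle\rho,\partial_1\theta\rangle|^2\lesssim\int\frac{|\xi|^2}{m_2(|\xi|)}|\widehat w|^2\,d\xi\ \int m_2(|\xi|)|\widehat{w\theta}|^2\,d\xi.
\]
Considering $|\xi|\leq N$ and $|\xi|\geq N$ separately, we find from \eqref{eq:scaling} that
\[
\frac{|\xi|^2}{m_2(|\xi|)}\lesssim\frac{N^2}{m_1m_2}\Big(m_1(|\xi|)+\frac{m_1}{N^2}|\xi|^2\Big).
\]
So the first integral is at most $CN^2\FF/(m_1m_2)$. The second is comparable to
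\[
\iint|w(x)\theta(x)-w(y)\theta(y)|^2\nu_2(x-y)\lesssim\BB+A^2\int\eta\,\nu_2\,dh\lesssim\BB+A^2\mu\FF,
\]
by \eqref{eq:claim} with $i=2$ and the bound $\eta\leq4$.
\end{proof}

\subsection{The buoyancy along the adjoint density}
Assume \eqref{eq:H} and $\alpha+\beta\geq1$, and put
\[
R=\Omega^{2-\alpha-\beta}\log^{-a-b}\Omega.
\]
The function $r/(m_1(r)m_2(r))$ is nonincreasing and $N_i\gtrsim\Omega$. Hence
\begin{equation}\label{eq:R}
\frac{\Omega N_i}{m_1(N_i)m_2(N_i)}\lesssim R,\qquad i=1,2.
\end{equation}
Also $R\gtrsim1$, because $\alpha+\beta<2$.

\begin{proposition}\label{prop:buoyancy}
Assume \eqref{eq:H} and $\alpha+\beta\geq1$. Let $\rho$ solve \eqref{eq:adjoint}, with $K=N_1$ in Case~I and with any $K\geq1$ in Case~II. For $\tau\leq\min\{1,t_1\}$,
\[
\int_0^\tau|\langle\partial_1\theta,\rho\rangle|\,d\tau'\lesssim AR\log\Omega.
\]
\end{proposition}

\begin{proof}
Take $N=N_1$ in Case I and $N=N_2$ in Case II. Then $\max\{m_1,m_2\}\lesssim\Omega$, so \eqref{eq:R} gives
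\begin{equation}\label{eq:final}
\frac{N\sqrt\mu}{\sqrt{m_1m_2}}=\frac{N\max\{m_1,m_2\}}{m_1m_2}\lesssim R.
\end{equation}
By \eqref{eq:V}, Lemma~\ref{lem:entropy} applies with $U=C\Omega$.

\medskip\noindent\emph{Case I.} Put $\FF=\FF(\rho)$ and $\BB=\BB(\rho,\theta)$. Lemmas~\ref{lem:entropy} and~\ref{lem:fisher} give $\int_0^\tau\FF\lesssim\log\Omega$. From $(\Dt+\LL_2)\theta^2=-D(\theta)$ and \eqref{eq:adjoint},
\[
\frac d{d\tau}\langle\rho,\theta^2\rangle=\BB+\langle\rho,(\LL_2-\LL_1)\theta^2\rangle.
\]
We integrate, using $0\leq\langle\rho,\theta^2\rangle\leq A^2$, \eqref{eq:mismatch} and Young's inequality. This gives $\int_0^\tau\BB\lesssim A^2\mu\log\Omega$. The result now follows from \eqref{eq:pairing} and \eqref{eq:final}.

\medskip\noindent\emph{Case II.} By Lemma~\ref{lem:theta}, the times $\tau'\leq\sigma:=1/N$ contribute at most $CA$. So we may assume $\tau>\sigma$. We use the weight $\bar\rho=\varphi_N*\rho$. Let $\Theta$ be as in Lemma~\ref{lem:theta}, and put
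\[
Q=|\Theta|^2,\qquad G=1+F(\rho),\qquad\BB=\BB(\bar\rho,\Theta).
\]
Lemma~\ref{lem:moll} gives $\FF(\bar\rho)\lesssim G$. Lemma~\ref{lem:entropy} gives $\int_\sigma^\tau G\lesssim\log\Omega$, uniformly in $K$.

Mollifying \eqref{eq:adjoint}, we obtain $\partial_\tau\bar\rho-u\cdot\nabla\bar\rho+\LL_1\bar\rho=-r$, where
\[
r(x)=\int k(x,y)\rho(y)\,dy,\qquad k(x,y)=(u(x)-u(y))\cdot\nabla\varphi_N(x-y).
\]
Together with \eqref{eq:Theta} this yields
\begin{equation}\label{eq:weighted}
\frac d{d\tau}\langle\bar\rho,Q\rangle\geq\frac12\BB+\langle\bar\rho,(\LL_2-\LL_1)Q\rangle-\langle r,Q\rangle.
\end{equation}
The kernel $k$ is symmetric, and $\int k(x,y)\,dy=0$ because $\nabla\cdot u=0$. Therefore
\[
\langle r,Q\rangle=-\frac12\iint k(x,y)(\rho(x)-\rho(y))(Q(x)-Q(y)).
\]
By \eqref{eq:phi}, $|k|\lesssim\Omega\varphi_N(x-y)$. The Cauchy--Schwarz inequality and \eqref{eq:moll} give
\[
|\langle r,Q\rangle|\lesssim\Omega A\Big(\frac G{m_1}\Big)^{\frac12}\Big(\iint\varphi_N(x-y)\rho(x)|\Theta(x)-\Theta(y)|^2\Big)^{\frac12}.
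\]
Since $\rho\leq2\bar\rho+2|w-\bar w|^2$, the double integral is at most $C(\BB/m_2+A^2G/m_1)$. As $\Omega\leq m_2$, we conclude that
\[
|\langle r,Q\rangle|\lesssim A(\mu G)^{\frac12}\big(\BB+A^2\mu G\big)^{\frac12}.
\]
Insert this bound and \eqref{eq:mismatch} in \eqref{eq:weighted}, and integrate. Since $0\leq\langle\bar\rho,Q\rangle\lesssim A^2$, Young's inequality gives
\begin{equation}\label{eq:B2}
\int_\sigma^\tau\BB\,d\tau'\lesssim A^2\mu\log\Omega.
\end{equation}

It remains to replace $\bar\rho$ by $\rho$ in \eqref{eq:pairing}. We have $|\rho-\bar\rho|\leq|w-\bar w|(2\bar w+|w-\bar w|)$. By \eqref{eq:lower}, $\|\bar w\nabla\theta\|_2^2\lesssim N^2\BB/m_2$. Hence, by \eqref{eq:moll},
\[
|\langle\rho-\bar\rho,\partial_1\theta\rangle|\lesssim N\Big(\frac{G\BB}{m_1m_2}\Big)^{\frac12}+\frac{ANG}{m_1}.
\]
Adding \eqref{eq:pairing} for $\bar\rho$, we get
\[
|\langle\rho,\partial_1\theta\rangle|\lesssim\frac N{\sqrt{m_1m_2}}\,G^{\frac12}\big(\BB+A^2\mu G\big)^{\frac12}.
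\]
The result follows from \eqref{eq:B2} and \eqref{eq:final}.
\end{proof}

\section{$L^\infty$ estimates for the vorticity}\label{sec:vorticity}

\subsection{The estimate for $\alpha+\beta\geq1$}

\begin{proposition}\label{prop:vorticity}
Assume \eqref{eq:H} and $\alpha+\beta\geq1$. There is $C_*=C_*(\alpha,\beta,a,b,s)$ such that, on $[0,T]$,
\begin{equation}\label{eq:key}
\|\nabla u\|_\infty\leq C_*\Gamma\log^{1+\frac2\alpha}\Omega+C_*\|\theta_0\|_\infty\,\Omega^{2-\alpha-\beta}\log^{2-a-b}\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $M=\sup_{t\leq T}\|\omega\|_\infty$. We apply Lemma~\ref{lem:duality} to $(\Dt+\LL_1)\omega=\partial_1\theta$, with $\tau_0=\frac12$, $U=C\Omega$ and $L^\alpha=C_1\log\Omega$. If $C_1$ is large, the term containing $M$ is at most $M/4$. Also
\[
\|\varphi_L*\omega\|_\infty\leq\|\nabla\varphi_L\|_2\|u\|_2\lesssim L^2\Gamma.
\]
Since $x_0$ and $t_1$ are arbitrary, Proposition~\ref{prop:buoyancy} gives
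\begin{equation}\label{eq:smoothed}
\sup_{t\leq T}\|\varphi_K*\omega\|_\infty\leq\frac M4+C\Gamma\log^{\frac2\alpha}\Omega+CAR\log\Omega
\end{equation}
for the values of $K$ allowed there. In Case II we let $K\to\infty$, and the left side tends to $M$.

In Case I we have $K=N_1$, and we must estimate $\omega-\varphi_{N_1}*\omega$. Lemma~\ref{lem:theta} gives $[\partial_1\theta]_j\lesssim A\min\{2^j,N_2\}$. By Lemma~\ref{lem:block} with $V_j\leq\Omega$,
\[
[\omega]_j\leq\|\Delta_j\omega_0\|_\infty+C\,\frac{A\min\{2^j,N_2\}+\Omega M}{m_1(2^j)},\qquad j\geq0.
\]
Moreover $[\omega]_{-1}+\sum_j\|\Delta_j\omega_0\|_\infty\lesssim\Gamma$. Summing with the help of \eqref{eq:scaling}, we find
\[
\|\omega-\varphi_{N_1}*\omega\|_\infty\lesssim\sum_{j\geq-1}\min\Big\{1,\frac{2^j}{N_1}\Big\}[\omega]_j\lesssim\Gamma+\frac{AN_2}{m_1(N_2)}+\frac{\Omega M}{m_1(N_1)}.
\]
The last term equals $M/C_0$, so it contributes at most $M/4$ when $C_0$ is large. The middle term is at most $CAR$ by \eqref{eq:R}.

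In both cases we conclude from \eqref{eq:smoothed} that
\[
M\lesssim\Gamma\log^{\frac2\alpha}\Omega+AR\log\Omega.
\]
Now $AR\leq\|\theta_0\|_\infty R+\Gamma$, because $R\leq\Omega$. Lemma~\ref{lem:poly} gives \eqref{eq:key}.
\end{proof}

\subsection{A H\"older bound for the velocity}
The next proposition uses nothing about $\theta$ except \eqref{eq:basic}. In particular it holds for every $\beta$.

\begin{proposition}\label{prop:holder}
Let $a=b=0$ and $\sqrt{13}-3<\alpha<1$. If $T^*<\infty$, then
\[
\sup_{0\leq t<T^*}\|u(t)\|_{C^\alpha}<\infty.
\]
\end{proposition}

\begin{proof}
In this proof, constants may also depend on the data and on $T^*$, but not on $T<T^*$ or on the large parameter $N$. The hypothesis on $\alpha$ is equivalent to $\frac{2-3\alpha}\alpha<\frac\alpha2$. So we can fix $\lambda>0$ with
\begin{equation}\label{eq:lambda}
2\lambda<\alpha,\qquad q-\frac{\alpha\lambda}2<\alpha,\qquad\text{where }q=\max\Big\{\alpha,1-\frac\alpha2\Big\}.
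\end{equation}
Define
\[
Y(T)=\sup_{j\geq-1}\frac{V_j}{\max\{1,2^j/N\}^{1-\alpha}}.
\]
This is a continuous function of $T$, and $Y(0)\leq\|\nabla u_0\|_\infty$. We shall find $\varepsilon>0$ and an arbitrarily large $N$, both independent of $T$, such that
\begin{equation}\label{eq:boot}
Y(T)\leq\varepsilon N^\alpha\quad\Longrightarrow\quad Y(T)\leq\tfrac12\varepsilon N^\alpha.
\end{equation}
By continuity, $Y(T)\leq\varepsilon N^\alpha$ for all $T<T^*$. Then $V_j\leq C(N)2^{j(1-\alpha)}$, which together with \eqref{eq:V} is the assertion.

Assume therefore that $Y(T)\leq\varepsilon N^\alpha$. We write $\omega=\omega^\sharp+f$, where
\begin{align*}
(\Dt+\Lambda^\alpha)\omega^\sharp+\kappa N^\alpha\varphi_N*\omega^\sharp&=\partial_1\theta,&\omega^\sharp(0)&=0,\\
(\Dt+\Lambda^\alpha)f&=g:=\kappa N^\alpha\varphi_N*\omega^\sharp,&f(0)&=\omega_0.
\end{align*}

\medskip\noindent\emph{Step 1: The damped part.} Let $Z=\sup_j2^{-j(1-\alpha)}[\omega^\sharp]_j$, which is finite, and let $d_j=\max\{2^j,N\}^\alpha$. Since $1-\alpha<\alpha$, our assumption gives
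\[
V_k\leq\varepsilon d_j2^{(k-j)(1-\alpha)},\qquad k\geq j.
\]
Since $2(1-\alpha)<1$, it follows that
\[
\sum_{k\geq-1}2^{-|j-k|}V_{\max\{j,k\}}[\omega^\sharp]_k\lesssim\varepsilon d_jZ2^{j(1-\alpha)}.
\]
Also $[\partial_1\theta]_j\lesssim2^j\leq d_j2^{j(1-\alpha)}$. The second part of Lemma~\ref{lem:block} yields $Z\leq C+C\varepsilon Z$. We fix $\varepsilon\leq1$ small and obtain
\begin{equation}\label{eq:sharp}
[\omega^\sharp]_j\lesssim2^{j(1-\alpha)},\qquad j\geq-1.
\end{equation}

\medskip\noindent\emph{Step 2: The bounded part.} By \eqref{eq:sharp}, $[g]_j\lesssim N^\alpha2^{j(1-\alpha)}$, and $[g]_j=0$ when $2^j\geq N$. In particular $\|g\|_\infty\lesssim N$. Let $\rho$ be an adjoint density. For $j\geq0$ we have $\langle\Delta_jg,\rho\rangle=\langle\Delta_jg,\rho-\varphi_{2^j}*\rho\rangle$. So \eqref{eq:L1} gives
\begin{equation}\label{eq:g}
|\langle g,\rho\rangle|\lesssim N^\alpha\Big(1+F(\rho)^{\frac12}\sum_{1\leq2^j<N}2^{j(1-\frac{3\alpha}2)}\Big)\lesssim N^q\big(1+F(\rho)^{\frac12}\big)\log N.
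\end{equation}
For large $N$, \eqref{eq:V} allows us to apply Lemma~\ref{lem:duality} to $f$ with
\[
U=N,\qquad L=N^\lambda,\qquad\tau_0=L^{-\alpha}\log^2N\leq\tfrac12.
\]
Let $M=\sup_{t\leq T}\|f\|_\infty$. The term containing $M$ is at most $CM(\log N)^{-1/2}$, hence at most $M/2$ for large $N$. By \eqref{eq:basic} and \eqref{eq:sharp},
\[
\|\varphi_L*f\|_\infty\leq\|\varphi_L*\omega\|_\infty+\|\varphi_L*\omega^\sharp\|_\infty\lesssim L^2.
\]
For the forcing we use $\|g\|_\infty\lesssim N$ when $\tau'\leq1/N$. When $\tau'\geq1/N$ we use \eqref{eq:g} and Lemma~\ref{lem:entropy}. Since $\tau\leq2\tau_0$, this gives, uniformly in $K$,
\[
\int_0^\tau|\langle g,\rho\rangle|\,d\tau'\lesssim1+N^q(\tau_0\log N)^{\frac12}\log N\lesssim N^{q-\frac{\alpha\lambda}2}\log^3N.
\]
Letting $K\to\infty$ and using \eqref{eq:lambda}, we obtain, for some $\delta>0$,
\[
M\lesssim N^{2\lambda}+N^{q-\frac{\alpha\lambda}2}\log^3N\lesssim N^{\alpha-\delta}.
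\]

\medskip\noindent\emph{Step 3: Conclusion.} We now have $[\omega]_k\lesssim N^{\alpha-\delta}+2^{k(1-\alpha)}$. By \eqref{eq:V},
\[
V_j\lesssim(j+2)N^{\alpha-\delta}+2^{j(1-\alpha)},\qquad\text{so}\qquad Y(T)\lesssim N^{\alpha-\delta}\log N+N^{1-\alpha}.
\]
Since $1-\alpha<\alpha$, this proves \eqref{eq:boot} for all large $N$.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:log}}\label{sec:proofs}

By Lemma~\ref{lem:poly}, $T^*$ cannot be finite if $\|\nabla u\|_\infty$ is bounded on $[0,T^*)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)} and Theorem~\ref{thm:log}{\rm(i)}]
Suppose $T^*<\infty$. Then $\Omega=\sup_{t\leq T}\|\nabla u\|_\infty$ tends to infinity as $T\uparrow T^*$, while $\Gamma$ stays bounded. So \eqref{eq:H} holds for $T$ close to $T^*$. Dividing \eqref{eq:key} by $\Omega$, we get
\[
1\leq o(1)+C_*\|\theta_0\|_\infty\,\Omega^{1-\alpha-\beta}\log^{2-a-b}\Omega.
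\]
This is impossible if $\alpha+\beta>1$, or if $\alpha+\beta=1$ and $a+b>2$. It is also impossible if $\alpha+\beta=1$, $a+b=2$ and $C_*\|\theta_0\|_\infty\leq\frac12$.
\end{proof}

For the critical line we use the following case of \cite[Theorem 1.1]{Silvestre}. \emph{Let $0<\beta<1$, and let $\theta$ be a bounded classical solution of $(\Dt+\Lambda^\beta)\theta=0$ on $\RR^2\times[0,1]$. Then $\|\theta(1)\|_{C^\eta}\leq C\sup|\theta|$, where $\eta>0$ and $C$ depend only on $\beta$ and $\sup_t\|u(t)\|_{C^{1-\beta}}$.}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Suppose $T^*<\infty$. All bounds below are uniform in $T<T^*$, with constants depending on the solution. By Proposition~\ref{prop:holder}, $u$ is bounded in $C^\alpha=C^{1-\beta}$. Thus $V_j+[\omega]_j\lesssim2^{j\beta}$.

We apply Silvestre's theorem, after rescaling, on the intervals $[t-T^*/2,t]$ with $T^*/2\leq t<T^*$. It shows that $\theta$ is bounded in $C^\eta$ on $[0,T^*)$ for some $\eta>0$. We may assume $\eta<\min\{\beta,\alpha-\beta\}$. Since $2\beta<1$, Lemma~\ref{lem:block} applied to \eqref{eq:vorticity} gives
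\[
[\omega]_j\lesssim1+2^{-j\alpha}\big(2^{j(1-\eta)}+2^{2j\beta}\big)\lesssim2^{j(\beta-\eta)}.
\]
By \eqref{eq:V}, $V_j\lesssim2^{j(\beta-\eta)}$.

Now suppose that $[\theta]_k\lesssim2^{-k\sigma}$ for some $\sigma\in[0,1)$. Lemma~\ref{lem:block} applied to the temperature equation gives
\[
[\theta]_j\lesssim\|\Delta_j\theta_0\|_\infty+2^{-j\beta}2^{j(\beta-\eta)}2^{-j\sigma}\lesssim2^{-j(\sigma+\eta)}.
\]
Starting from $\sigma=0$, finitely many steps give this bound with an exponent larger than $1$. Hence $\|\nabla\theta\|_\infty$ is bounded on $[0,T^*)$. By the maximum principle for \eqref{eq:vorticity}, so is $\|\omega\|_\infty$. For $T$ close to $T^*$, Lemma~\ref{lem:poly} with $\Omega=\sup_{t\leq T}\|\nabla u\|_\infty$ then gives $\Omega\lesssim\log\Omega$. This contradicts $\Omega\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}{\rm(ii)}]
Let $c_0=1/(100C_*)$, and let $X_*$ be a large constant depending on $\alpha$ and $s$. Call the data \emph{$X$-admissible} if
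\[
X\geq X_*,\qquad e+\|u_0\|_{H^s}+\|\theta_0\|_{H^s}\leq X,\qquad\|\theta_0\|_\infty\log^2X\leq c_0.
\]
If $c(\alpha,s)$ is small enough, the data in the theorem are $X$-admissible for some $X$. This remains true after the restart made in Section~\ref{sec:prelim}.

For such data and $T\leq X^2$ we have $\Gamma\leq X^4$. Take $\Omega=X^5$. As long as $\|\nabla u\|_\infty\leq\Omega$ on $[0,T]$, \eqref{eq:key} gives
\[
\|\nabla u\|_\infty\leq C_*X^4(5\log X)^{1+\frac2\alpha}+25C_*c_0\Omega\leq\tfrac12\Omega.
\]
By continuity, the solution exists on $[0,X^2]$. By Lemma~\ref{lem:poly}, there is $C_2=C_2(\alpha,s)\geq1$ such that $e+\|u\|_{H^s}+\|\theta\|_{H^s}\leq X^{C_2}$ on this interval.

The bound \eqref{eq:nash}, with $\beta$ in place of $\alpha$, gives by duality $\|\theta(t)\|_\infty\lesssim t^{-1/\beta}\|\theta_0\|_2$. Hence
\[
\|\theta(X^2)\|_\infty\log^2(X^{C_2})\lesssim X^{-1}\log^2X.
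\]
If $X_*$ is large, the left side is at most $c_0$, so the solution at time $X^2$ is $X^{C_2}$-admissible. We can therefore repeat the argument indefinitely, with time steps of length at least $X_*^2$. Thus $T^*=\infty$.
\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:block}}\label{app}

\noindent\textbf{Step 1:} \emph{Damping.} For $K>0$ let
\[
\LL_i^Kh=\LL_ih-\kappa m_i(K)(h-\varphi_K*h).
\]
By \eqref{eq:phi}, this operator has the nonnegative jump kernel $\nu_i-\kappa m_i(K)\varphi_K$, so it obeys the maximum principle. If $j\geq0$ and $K=2^j$, then $\LL_i\Delta_j=(\LL_i^K+\kappa m_i(K))\Delta_j$.

The operator $\LL_i+\kappa m_i(N)\varphi_N*$ equals $\LL_i^N+\kappa m_i(N)$, and it agrees with $\LL_i$ on the blocks with $2^j\geq N$. So in both parts of the lemma, for a suitable $K$,
\[
(\Dt+\LL_i^K+\kappa d_j)\Delta_jf=\Delta_jg+[u\cdot\nabla,\Delta_j]f.
\]
By the maximum principle,
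\[
[f]_j\leq\|\Delta_jf(0)\|_\infty+\frac1{\kappa d_j}\Big([g]_j+\sup_{t\leq T}\|[u\cdot\nabla,\Delta_j]f\|_\infty\Big).
\]

\medskip\noindent\textbf{Step 2:} \emph{The commutator.} We expand $f=\sum_k\Delta_kf$ and use
\begin{equation}\label{eq:modulus}
|u(x)-u(y)|\leq(2^{-l}+|x-y|)V_l,\qquad l\geq-1.
\end{equation}
Let $\Psi_j$ be the kernel of $\Delta_j$. For $k\leq j+3$ we write
\[
[u\cdot\nabla,\Delta_j]\Delta_kf(x)=\int\Psi_j(x-y)(u(x)-u(y))\cdot\nabla\Delta_kf(y)\,dy.
\]
By \eqref{eq:modulus} with $l=j$, this is bounded by $C2^{k-j}V_j[f]_k$.

For $k\geq j+4$ let $\tilde u=\varphi_{2^{k-1}}*u$. The frequency supports show that $\Delta_j\Delta_kf=0$ and $\Delta_j(\tilde u\Delta_kf)=0$. Since $\nabla\cdot u=0$,
\[
[u\cdot\nabla,\Delta_j]\Delta_kf=-\Delta_j\nabla\cdot\big((u-\tilde u)\Delta_kf\big).
\]
By \eqref{eq:modulus} with $l=k$, $\|u-\tilde u\|_\infty\lesssim2^{-k}V_k$. So this term is bounded by $C2^{j-k}V_k[f]_k$. Summing over $k$ and using the monotonicity of $V_k$, we obtain \eqref{eq:block}.\qed

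\end{document}
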